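# Harmonic sphere congruences with a non-conformal orthogonal surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstall, Musso and Pember classified the surfaces orthogonal to a congruence of codimension 2 spheres that is harmonic for the conformal structure of the surface. In the conformal $n$-sphere we allow an arbitrary conformal structure. We keep only one consequence of their hypothesis: the existence of a second, possibly degenerate, orthogonal surface. Exactly two further families appear. They are the elliptic linear Weingarten surfaces and a family built from pairs of harmonic maps with equal energy density.

## 1. Results

View $S^n$, $n\ge3$, as the projective light cone of $\mathbb R^{n+1,1}$. A *congruence of codimension 2 spheres* on a surface $\Sigma$ is an orthogonal splitting $\Sigma\times\mathbb R^{n+1,1}=U\oplus W$, with $U$ spacelike of rank 2. It is *harmonic* if it is harmonic as a map to the Grassmannian. Let $\nabla$ be the induced connection on $W$.

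An *orthogonal map* is a $\nabla$-parallel null line bundle $f\subset W$. It is an *orthogonal surface* if $f:\Sigma\to S^n$ is an immersion.

**Previous results.** The best classification known to me is [BMP, Theorem 3.1]. In $S^n$ it reads as follows.

> If $W$ is harmonic for the conformal structure induced by an orthogonal surface $f$, then, off a nowhere dense set, $f$ is $S$-Willmore or has constant mean curvature in a 3-dimensional space form.

In that situation $W$ has a second orthogonal map [BMP, Lemma 3.2].

For other conformal structures, the results I know concern codimension one and a structure prescribed in advance. Brander–Inoguchi–Kobayashi [BIK] and Inoguchi–Kobayashi [IK] relate constant Gauss curvature in $S^3$ and $H^3$ to harmonicity for the second fundamental form. Gálvez–Martínez–Milán [GMM] give a harmonic representation of elliptic linear Weingarten surfaces in $\mathbb R^3$; see also [M].

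**What is new.** We assume no relation between the conformal structure and the surface, and the codimension is arbitrary.

**Theorem 1.** *Let $\Sigma$ be a connected Riemann surface and $W$ a harmonic congruence of codimension 2 spheres in $S^n$. Let $f$ be an orthogonal surface, not assumed conformal. Suppose that, on some open set, one of the following holds:*

* **(H1)** *$W$ has a second orthogonal map $\hat f\ne f$;*
* **(H2)** *the line bundle $(f,\nabla)$ is flat.*

*Then one of the following holds on all of $\Sigma$.*

* **(a)** *$f$ is totally umbilic, or $W$ is also harmonic for the conformal structure of $f$, so that [BMP] applies.*
* **(b)** *$f$ lies in a 3-dimensional space form and $W$ is its normal congruence. The shape operator satisfies $\det(S-h_0)=d_0^2$ for constants $h_0$ and $d_0\neq0$. The conformal structure of $\Sigma$ is that of $\mathrm{II}-h_0\mathrm I$.*
* **(c)** *On the universal cover, $(W,f)$ is a twisted sum (§2) of harmonic maps to the de Sitter plane $dS^2$ and to $S^{n-2}$ with equal energy densities.*

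*Conversely, all data as in (b) or (c) give harmonic congruences satisfying (H1).*

The theorem of [BMP] in $S^n$ covers the case of conformal $f$. Hypothesis (H2) holds for the normal congruence of every surface in a space form. So Theorem 1 also determines all surfaces in space forms whose normal congruence is harmonic for *some* Riemann surface structure. Ruh and Vilms [RV] treat the induced structure.

**Corollary 2.** *If $n=3$, or if $\Sigma$ is closed of genus different from 1, then (a) or (b) holds.*

Case (c) cannot be omitted, even for tori in $S^5$ (§8).

I do not treat the indefinite signatures of [BMP], and I do not know whether (H1) and (H2) can both be dropped. The method is leading-order analysis in the style of Kovalevskaya and Painlevé, made rigorous by valuations.

## 2. Structure equations and the two families

Harmonic maps are real analytic, and so are their parallel subbundles. We work on a disc and shrink it freely, so that each function we meet vanishes identically or nowhere.

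Let $u$ be a holomorphic coordinate and $v=\bar u$. The form $(\cdot,\cdot)$ is extended complex bilinearly. We write
$$|X|^2=(X,\bar X),\qquad (X\wedge X')\xi=(X,\xi)X'-(X',\xi)X.$$
A section is *holomorphic* if $\nabla_v$ kills it. A real holomorphic section is parallel.

Choose a null section $e$ of $U\otimes\mathbb C$ with $|e|^2=1$. Write $de=\omega e+b\,du+\bar a\,dv$ with $a,b\in W\otimes\mathbb C$, and put $R=[\nabla_u,\nabla_v]$. Flatness of $d$ and harmonicity are together equivalent to
$$\nabla_va=-\omega_va,\quad \nabla_vb=\omega_vb,\quad d\omega(\partial_u,\partial_v)=|a|^2-|b|^2,\quad R=-a\wedge\bar a-b\wedge\bar b. \tag{1}$$

Let $\xi$ be a real section of $W$ with $\nabla\xi=\chi\xi$ for a 1-form $\chi$. Put $p=(a,\xi)$ and $q=(b,\xi)$. If $pq\ne0$, define
$$r=|q/p|,\quad t=r^2,\quad\alpha=a/p,\quad\gamma=b/q,$$
$$\delta=\alpha-\gamma,\quad\sigma=\alpha+t\gamma,\quad w=\gamma-\bar\gamma .$$
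By (1), $\nabla_v+\chi_v$ kills $\alpha$ and $\gamma$. Also $(pq)_v=2\chi_vpq$ and $(q/p)_v=2\omega_vq/p$. Hence
$$(\log t)_{uv}=2|p|^2(|\alpha|^2-t|\gamma|^2),\quad R=-|p|^2(\alpha\wedge\bar\alpha+t\gamma\wedge\bar\gamma),\quad R\xi=|p|^2(\sigma-\bar\sigma). \tag{2}$$
If $\xi$ is parallel, then $\alpha,\gamma,pq$ are holomorphic and
$$\sigma=\bar\sigma,\qquad \bar\alpha=\alpha+tw,\qquad R=-|pq|\,r\,\delta\wedge w. \tag{3}$$

Now take $\xi=F$, a lift of $f$. The $U$-component of $dF$ is $-(p\,du+\bar q\,dv)e+\text{c.c.}$ Since $f$ is an immersion, we may assume $|q|<|p|$, exchanging $e$ and $\bar e$ if necessary. If $q=0$, then $f$ is conformal and (a) holds. **From now on $q\neq0$.**

If $F$ is parallel, its mean curvature vector in $\mathbb R^{n+1,1}$ is, up to sign,
$$\mathcal H=(\alpha-t\bar\gamma)/(1-t).$$
If $\mathcal H$ is parallel, then $U$ is harmonic for the induced metric, by the Codazzi equation as in [RV]. So (a) holds. Conclusion (a) extends from a disc to $\Sigma$ by analyticity.

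**Lemma 3.** *Let $\xi=F$. If $w\in f\otimes\mathbb C$, then (a) or (b) holds.*

*Proof.* By (2), $\sigma$ is real modulo $f$. So, modulo $f$, both $\alpha$ and $\gamma$ are real and are killed by $\nabla+\chi$. If $\delta\in f\otimes\mathbb C$, then $f\oplus U\oplus\langle\operatorname{Re}\alpha\rangle$ is constant and $f$ is totally umbilic.

Otherwise $(\delta,\delta)>0$ and $d\log(\delta,\delta)=-2\chi$, so we may take $F$ parallel. Since $R\alpha\in f\otimes\mathbb C$, (3) gives $(w,\alpha)=0$, that is, $w=0$. Thus $\alpha$ and $\gamma$ are real and parallel.

The spaces $V=U\oplus\langle\alpha,\gamma\rangle$ and $V\oplus f$ are therefore constant, and the latter has signature $(4,1)$. Choose a constant $\mathfrak q\in V\oplus f$ with $\mathfrak q\perp V$ and $(\mathfrak q,F)=-1$. Then $F$ lies in the 3-dimensional space form defined by $\mathfrak q$, with unit normal $\mathbf n=\delta/|\delta|$.

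Put $h_0=-\frac12(\alpha+\gamma,\mathbf n)$ and $d_0=\frac12|\delta|$. Then
$$dF\circ(S-h_0)=-d\mathbf n-h_0\,dF=d_0(p\,du-\bar q\,dv)e+\text{c.c.}$$
So $\det(S-h_0)=d_0^2$, and $\mathrm{II}-h_0\mathrm I$ is a multiple of $du\,dv$.

These identities extend to $\Sigma$ by analyticity. The surface stays in the space form: $\mathfrak q$ and $f$ are parallel, so they are nowhere orthogonal. ∎

**Converse of (b).** The tensor $T=\pm(S-h_0)/d_0$ is a positive Codazzi tensor of determinant 1. Let $\mathrm J$ be the complex structure of $\mathrm I$. That of $\mathrm I(T\cdot,\cdot)$ is then $\mathrm JT$, and $T\mathrm JT=\mathrm J$. So, up to sign, the Hodge star sends $dF$ and $dF\circ T$ to the covariantly closed forms $dF\circ\mathrm JT$ and $dF\circ\mathrm J$. Thus $dF$ and $d\mathbf n$ are harmonic $U$-valued forms, and $W$ is harmonic. It is also flat, so (H1) holds.

**Twisted sums.** Let $\Sigma$ be simply connected and $0<\vartheta<\pi/4$. Let $\phi:\Sigma\to dS^2\subset\mathbb R^{2,1}$ and $\psi:\Sigma\to S^{n-2}$ be harmonic, with $|\phi_u|^2=|\psi_u|^2$. On $W=\phi^*TdS^2\oplus\psi^*TS^{n-2}$ put
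$$\omega=0,\qquad a=\cos\vartheta\,\phi_u-\sin\vartheta\,\psi_u,\qquad b=\sin\vartheta\,\phi_u+\cos\vartheta\,\psi_u .$$
The curvature of $W$ is $-\phi_u\wedge\phi_v-\psi_u\wedge\psi_v$, so (1) holds. Hence $\mathbb R^2\oplus W$ is flat and defines a harmonic congruence.

The two null lines $f,\hat f$ of $\phi^*TdS^2$ are orthogonal maps, and $f$ is immersed wherever $(\phi_u,f)\neq0$. We call $(W,f)$ a *twisted sum*. This proves the converse of (c).

**Lemma 4.** *Let $\xi=F$ and let $t$ be constant. Suppose $W=W_1\oplus W_2$ is a parallel orthogonal splitting with $W_1\supset f$ of rank 2, $\sigma\in W_1\otimes\mathbb C$ and $\delta\in W_2\otimes\mathbb C$. Then (c) holds.*

*Proof.* The hypotheses extend to the universal cover by analyticity. By (1) and (2), $U$ is flat, so take $\omega=0$. Then $q/p$ is constant. After a constant rotation of $e$ we have $q/p=r=\tan\vartheta$.

The holomorphic sections $X_1=\cos\vartheta\,a+\sin\vartheta\,b$ and $X_2=-\sin\vartheta\,a+\cos\vartheta\,b$ are multiples of $\sigma$ and $\delta$. By (1), $W_i$ has curvature $-X_i\wedge\bar X_i$. These are the integrability conditions for harmonic maps with $\phi_u=X_1$ and $\psi_u=X_2$. Finally,
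$$0=|a|^2-|b|^2=\cos2\vartheta\,(|X_1|^2-|X_2|^2).\qquad∎$$

## 3. Places

Regard real-analytic germs as holomorphic germs in independent variables $u,v$. Let $K_1$ and $K_2$ be the fields of meromorphic germs in $u$ alone and in $v$ alone. They generate the fraction field $K$ of $K_1\otimes_{\mathbb C}K_2$.

The field $K$ is the union of the function fields of products $X_1\times X_2$ of smooth varieties with $\mathbb C(X_i)\subset K_i$. Call a prime divisor *mixed* if it dominates both factors. When the fields $\mathbb C(X_i)$ are enlarged, a mixed divisor has mixed divisors above it, and these are unramified by generic smoothness. A compatible choice gives a valuation $\nu:K^*\to\mathbb Z$ whose ring is a localisation of $K_1\otimes K_2$.

A *place* is an extension of such a $\nu$ to the algebraic closure of $K$. An algebraic element $\varphi$ has a Puiseux expansion in a uniformiser $\epsilon\in K$. Let $\operatorname{fr}\varphi$ be its least non-integral exponent. A *binomial* is an element $k_1k_2-k_1'k_2'$ with $k_i,k_i'\in K_i$.

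**Lemma 5.**

1. *$\epsilon_u$ and $\epsilon_v$ are units. Hence $\nu(\varphi_u)\ge\nu(\varphi)-1$, with equality if $\nu(\varphi)\ne0$, and $\operatorname{fr}\varphi_u=\operatorname{fr}\varphi-1$. The same holds for $v$.*
2. *A nonzero binomial has valuation 0 or 1. Hence a nonzero root of a nonzero polynomial with binomial coefficients has $|\nu|\le1$.*
3. *Let $K'/K$ be finite and unramified at every place. If $\varphi\in K'$ is a unit at every place, then $(\log\varphi)_{uv}=0$.*

*Proof.* (1) If $\epsilon_u$ is not a unit, the prime ideal of $\nu$ in $K_1\otimes K_2$ is $\partial_u$-stable. Take a nonzero element of this ideal of minimal tensor rank, scaled so that one $K_1$-coefficient is 1. Its $u$-derivative has smaller rank, so it vanishes. The element then lies in $K_2^*$, which is impossible.

(2) Up to a unit, the binomial is $k_1-k_2$. If its valuation exceeds 1, then $\nu(\partial_uk_1)>0$. So $k_1$ is constant and the binomial lies in $K_2$, a contradiction. The second claim follows from the Newton polygon.

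(3) The data are defined over some $X_1\times X_2$. Shrink the factors to remove the relevant non-mixed divisors. By purity of the branch locus, $K'$ then comes from a finite étale cover on which $\varphi$ is a unit. Since $\pi_1$ commutes with products, this cover is dominated by a product of covers. A unit on a product of irreducible varieties is a product of units on the factors (Rosenlicht [R]). ∎

## 4. A parallel section

In §§4–5, $\xi$ is any real parallel section of $W$ with $pq\ne0$ and with **$t$ nonconstant**. We do not assume $t<1$. Exchanging $e$ and $\bar e$ exchanges $\alpha$ and $\gamma$ and inverts $t$.

Choose $u$ so that $pq=1$. Define the holomorphic functions
$$P_0=(\alpha,\alpha),\quad P_1=(\alpha,\gamma),\quad P_2=(\gamma,\gamma),\quad m_0=P_0-P_1,\quad m_2=P_2-P_1.$$
Put $\Delta_i=P_i-\bar P_i$ and $Y=(w,w)$. Reality of $(\sigma,\sigma)$ and (2) give
$$\Delta_0+2t\Delta_1+t^2\Delta_2=0, \tag{4}$$
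$$r(\log t)_{uv}=P_0+\bar P_0-t(P_2+\bar P_2)+t(1-t)Y. \tag{5}$$
We have $\nabla_v\nabla_uw=-R\gamma$ and $\nabla_v\nabla_u(tw)=R\alpha$. Therefore
$$t_{uv}w+t_u\nabla_vw+t_v\nabla_uw=R\sigma. \tag{6}$$
Pair (6) with $2\gamma$. Since $2(w,\gamma)=Y+\Delta_2$, $(w,\sigma)=\Delta_1+t\Delta_2$ and $(\delta,\sigma)=m_0-m_2t$, we get
$$\big(t_u(Y+\Delta_2)\big)_v+t_vP_2'=2(R\sigma,\gamma)=-r\big[(m_0-m_2t)(Y+\Delta_2)+2m_2(\Delta_1+t\Delta_2)\big]. \tag{7}$$

**Lemma 6.** *If some $\Delta_i\neq0$, then $(\log t)_{uv}=0$, and $R\sigma$ is orthogonal to $\alpha,\gamma,\bar\alpha,\bar\gamma$.*

*Proof.* By (4), $t$ is algebraic over $K$, and $|\nu(t)|\le1$ at every place.

*First, $t$ is a unit.* If not, we may assume by symmetry that $\rho=\nu(r)\in(0,\frac12]$. Then (5) gives $\nu(Y)=-\rho-2$. The first term of (7) has valuation $\rho-4$, and the other terms have valuation at least $-2$. This is impossible.

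*Second, $t$ is unramified.* If not, $\rho=\operatorname{fr}t$ is a positive half-integer.

If $\rho=\frac12$, then (5) gives $\nu(Y)\le-\frac32$. The first term of (7) has valuation $\nu(Y)-\frac32$, and the others have valuation at least $\nu(Y)$. So $\rho\ge\frac32$.

Let $t^*$ be the conjugate root of (4), so that $\nu(t-t^*)=\rho$. For $c\in\mathbb C$, the element $\Delta_2(c-t)(c-t^*)$ is a nonzero binomial. If $\nu(t-c)>0$, this binomial would have valuation at least 2. Hence $t-c$ is a unit for every $c$.

Differentiating (4) gives
$$P_0'+2tP_1'+t^2P_2'=-\Delta_2(t-t^*)t_u.$$
The right side is nonzero and has positive valuation. So $\nu(t-t_1)>0$ for some $t_1$ algebraic over $K_1$, and $t_1$ is nonconstant. If $t_v$ is not a unit, then $\nu(t-t_1)>1$, so $t_u\equiv t_1'$ is a unit. By the symmetry $u\leftrightarrow v$, we may assume that $t_u$ is a unit.

Now (5) gives $\operatorname{fr}Y=\rho-2$ and $\nu(Y)\ge-\frac12$. The first term of (7) has $\operatorname{fr}=\rho-3$, and the others have $\operatorname{fr}\ge\rho-2$. This is again impossible.

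Lemma 5(3) now gives $(\log t)_{uv}=0$. Change the coordinate so that $t=uv$. This multiplies the last member of (7) by $|pq|\in K_1^*K_2^*$.

The real function $(\sigma,\sigma)=P_0+2uvP_1+u^2v^2P_2$ is quadratic in $v$. So it equals $\sum_{0\le i,j\le2}c_{ij}u^iv^j$ with $c_{ji}=\bar c_{ij}$. Thus $P_0=\sum c_{i0}u^i$ and $P_2=\sum c_{i2}u^{i-2}$, and (5) becomes
$$Y=\frac{c_{20}}{v^2}+\frac{c_{02}}{u^2}-\frac{2c_{22}}{uv}+\frac{2(c_{00}-c_{22})+(c_{10}-c_{21})u+(c_{01}-c_{12})v}{uv(uv-1)}.$$
If the last fraction were nonzero, the first term of (7) would be the only one with a double pole at a place over $uv=1$. So that fraction vanishes.

Substitution now shows that the left side of (7) is zero. Hence $R\sigma\perp\gamma$, and by conjugation $R\sigma\perp\bar\gamma$. Also $R\sigma\perp\sigma$, which completes the proof. ∎

## 5. The case of constant invariants

**Proposition 7.** *Suppose all $\Delta_i=0$ and $Y\ne0$. Put $\theta=\log r$. Then one of the following holds:*

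1. *$tY=2m_0=2m_2$, and $(\nabla_uw,\nabla_vw)=2Y\theta_u\theta_v$;*
2. *$Y>0$, and $1/Y$ is a constant multiple of $t-1$ or of $t(t-1)$.*

### 5.1 Reduction to ordinary differential equations

The $P_i$ are real constants. By (7), $t_uY_v$ is real, so $y:=tY$ is a function of $\theta$. In this section a prime denotes $d/d\theta$. Put
$$\mathrm{sh}=\sinh\theta,\quad \mathrm{ch}=\cosh\theta,\quad B=\theta_u\theta_v>0,\quad C=\theta_{uv},\quad L=y'/y,$$
$$\eta=\tfrac12(m_0+m_2),\quad\mu=\tfrac12(m_0-m_2),\quad M_\pm=\tfrac12(m_0/r\pm m_2r),$$
$$J=-\tfrac12(\log|y|)_{uv}+\tfrac12y\,\mathrm{ch}.$$
Equations (5) and (7) become
$$C=2M_--(y+2P_1)\,\mathrm{sh}, \tag{8}$$
$$C+LB=-M_-. \tag{9}$$

Let $\hat w=w/\sqrt Y$ and $E=-(\nabla_u\hat w,\nabla_v\hat w)$. Since $(w,\sigma)=0$, the vector $R\sigma$ is a multiple of $w$. So (6) gives
$$\theta_u\nabla_v\hat w+\theta_v\nabla_u\hat w=0. \tag{10}$$
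We have $(w,\gamma)=Y/2$ and $(w,\alpha)=-tY/2$. Differentiating $P_2$ and $P_0$ gives $(\nabla_uw,\gamma)=0$ and $(\nabla_uw,\alpha)=t_uY/2$. Moreover
$$\nabla_v\nabla_uw=-R\gamma=-r\big(m_2w+\tfrac12Y\delta\big). \tag{11}$$
Pairing (11) with $\hat w$ and using (9) yields
$$E=J-M_+-B-\tfrac14L^2B. \tag{12}$$
By (10), (12) and (9), $(\nabla_uw,\nabla_uw)=\frac{\theta_u}{\theta_v}Y(J+C-rm_2)$. So pairing (11) with $2\nabla_uw$ yields
$$\Big(\frac{\theta_u}{\theta_v}Y(J+C-rm_2)\Big)_v=-rY\theta_u\big(m_2(L-2)+y\big). \tag{13}$$

Suppose that $y$ is constant. Then (8) and (9) give $\mu=0$ and $C=\eta\,\mathrm{sh}$, so $J+C-rm_2=(\frac y2-\eta)\mathrm{ch}$.

* If $y=2\eta$, then $E=-B$ and $(\nabla_uw,\nabla_vw)=Y(B-E)=2YB$. This is alternative 1.
* If $y\neq2\eta$, then (13) shows that $\theta_{vv}/\theta_v^2$ is real. Hence $B_v/\theta_v$ is real, and $B$ is a function of $\theta$.

If $y$ is nonconstant, $B$ is a function of $\theta$ by (9).

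So assume that alternative 1 fails, and define $s$ by $ds=d\theta/\sqrt B$. A dot denotes $d/ds$. Then $s_us_v=1$, and $\kappa:=s_{uv}$ is a function of $s$. Differentiating $s_{uu}=-\kappa s_u^2$ in $v$ gives $\dot\kappa=-\kappa^2$. After translating $s$,
$$\kappa=0\quad\text{or}\quad\kappa=1/s.$$
With $\ell=\dot y/y$ we have
$$B=\dot\theta^2,\quad C=\ddot\theta+\kappa\dot\theta,\quad LB=\ell\dot\theta,\quad J=-\tfrac12(\dot\ell+\kappa\ell)+\tfrac12y\,\mathrm{ch}.$$
Also $(s_u^2\varphi)_v=s_u(\dot\varphi+2\kappa\varphi)$ for any function $\varphi(s)$. Apply this to (13), and eliminate $\dot C$ with the derivative of (9). The result is
$$\dot J+(\ell+2\kappa)J=2\kappa M_++\dot\theta\,(2C-M_--y\,\mathrm{sh}). \tag{14}$$
The system (8), (9), (14) is invariant under $\theta\mapsto-\theta$, $m_0\leftrightarrow m_2$.

If $y\ne2\eta$ is constant, (14) gives $\kappa=-\frac32\dot\theta\tanh\theta$. Then $s$ is proportional to $\mathrm{ch}^{-3/2}$, and $B$ to $\mathrm{ch}^5/\mathrm{sh}^2$. So $C=\frac12B'-\frac32B\tanh\theta$ has a pole at $\theta=0$, contradicting $C=\eta\,\mathrm{sh}$. Thus $y$ is nonconstant.

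### 5.2 The function $y$ is algebraic over $\mathbb C(r)$

**Two first integrals.** By (10) and (11), the trivector $T=\delta\wedge\hat w\wedge\nabla_u\hat w$ is holomorphic. So is $(\alpha+\gamma)\wedge T$. Their squares have the form $s_u^2I_1(s)$ and $s_u^2I_2(s)$. Hence there are constants $c_i$ with $I_i=c_i$ if $\kappa=0$, and $I_i=c_i\kappa^2$ otherwise.

Put $z_1=\sqrt y\,\mathrm{ch}$ and $z_2=\sqrt y\,\mathrm{sh}$. The products of $\delta$ and $\alpha+\gamma$ with $\hat w$ are $-z_1$ and $-z_2$. Their products with $\nabla_u\hat w$ are $s_u\dot z_1$ and $s_u\dot z_2$. Their own Gram matrix has entries $2\eta,2\mu,2\zeta$, where $\zeta=\eta+2P_1$.

With $\Xi_{ij}=Ez_iz_j+\dot z_i\dot z_j$, the two Gram determinants are
$$I_1=2\eta E-\Xi_{11}, \tag{15}$$
$$I_2=4(\eta\zeta-\mu^2)E-2\zeta\Xi_{11}+4\mu\Xi_{12}-2\eta\Xi_{22}+y^2B. \tag{16}$$
Put $G=C+M_-=-\ell\dot\theta$ and $\mathsf J=J-M_+$. Then $E=\mathsf J-B-G^2/(4B)$, and
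$$\Xi_{11}=y(\mathsf J\,\mathrm{ch}^2-G\,\mathrm{sh}\,\mathrm{ch}-B),\qquad \Xi_{22}=y(\mathsf J\,\mathrm{sh}^2-G\,\mathrm{sh}\,\mathrm{ch}+B),$$
$$\Xi_{12}=y\big(\mathsf J\,\mathrm{sh}\,\mathrm{ch}-\tfrac12G(\mathrm{ch}^2+\mathrm{sh}^2)\big).$$

**A polynomial form of (14).** Put
$$Z=-y\,\mathrm{sh},\quad N=2M_--2P_1\mathrm{sh},\quad\Omega=2M_--P_1\mathrm{sh},\quad k=\kappa\dot\theta,\quad D=k-Z-\tfrac12N.$$
Then $C=Z+N$ and $k=G-\Omega+D$. The differential equations give
$$BZ'=BZ\coth\theta-GZ,\qquad B'=N-2D,\qquad Bk'=-k(Z+2D).$$
Differentiating $\ell=-G/\dot\theta$ gives $J=-\frac32M_+-P_1\mathrm{ch}+GD/B$. Substituting in (14) and multiplying by $B\dot\theta$, we obtain
$$GZ\Omega-(2Z+G+N)GD+2GD^2-[Z^2\coth\theta]B+[Z\coth\theta]BD-[3Z]B^2=0. \tag{17}$$
Here $[X]$ denotes a polynomial in $Z$ over $\mathbb C(r)$ with leading term $X$.

**The contradiction.** Suppose $y$ is transcendental over $\mathbb C(r)$. Choose a non-archimedean absolute value $\|\cdot\|$ on $\mathbb C(r,y,B,k)$ that is trivial on $\mathbb C(r)$ and has $\|y\|>1$. Multiply (15) and (16) by $B/Z^2$, and (17) by $1/Z^2$. Note that $BI_i$ equals $c_iB$ or $c_ik^2$.

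Equation (16) gives
$$\|B\|^2\le\max(1,\|B\|,\|D\|,\|D/Z\|^2).$$
Suppose $\|D\|>1$. Then $\|B\|<\|D\|$. In (17) the terms $-3D$ and $2D^2/Z$ must cancel, so $\|D\|=\|Z\|$. But then the term $D\,\mathrm{ch}^2/\mathrm{sh}$ strictly dominates (15), which is impossible.

Hence $\|D\|\le1$ and $\|B\|\le1$. In particular $k\neq0$, so $BI_i=c_ik^2$.

Pass to the residue field, and put $\hat B=B/\mathrm{sh}$ and $c=c_1+\eta/2$. Equations (17) and (15) become
$$3D+B\coth\theta=\Omega,\qquad(D\,\mathrm{ch}-B\,\mathrm{sh})\coth\theta=c.$$
Therefore
$$(\mathrm{ch}^2+3\,\mathrm{sh}^2)\hat B=\Omega\,\mathrm{ch}-3c\tanh\theta.$$
With $3D=\Omega-\hat B\,\mathrm{ch}$, equation (16) becomes a monic quadratic equation for $\hat B$ over $\mathbb C[r^{\pm1}]$. So the rational function $\hat B$ is a Laurent polynomial, and this forces $c=0$.

Then $\Omega$, a combination of $r$ and $1/r$, vanishes at the four roots of $\mathrm{ch}^2+3\,\mathrm{sh}^2$. So $\Omega=0$, and the residues of $B$ and $D$ vanish.

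Since $\Omega=c=0$, the exact equations (17) and (15) have no term free of $B$ and $D$. Put $m=\max(\|B\|,\|D\|)$, so that $0<m<1$. The two equations give
$$\|3D+B\coth\theta\|<m,\qquad\|D\,\mathrm{ch}-B\,\mathrm{sh}\|<m.$$
These two linear forms are independent over $\mathbb C(r)$, a contradiction.

So $y$ is algebraic. By (8) and (9), $r,y,\dot\theta,\kappa$ are then meromorphic functions on a compact Riemann surface $\mathcal C$. All expansions below are Puiseux series and can be differentiated termwise.

### 5.3 The case $\kappa=1/s$ is impossible

At a pole of $s$, let $r$ and $y$ be asymptotic to multiples of $s^\rho$ and $s^j$. Then $C$ and $\dot\ell+\kappa\ell$ are $o(s^{-2})$. So (9) gives
$$M_-=-(j\rho+o(1))s^{-2}.$$

Suppose $\rho=0$, and write $\theta-\theta_0\sim cs^{-l}$ with $l>0$. By (9), $M_-=O(s^{-l-2})$. So $M_-$ has a double zero at $\theta_0$, which means $m_0=m_2=0$. Then (9) says that $sy\dot\theta$ is constant, so $j=l$. Hence $(y+2P_1)\mathrm{sh}$ does not tend to 0, contradicting (8).

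By symmetry we may assume $\rho<0$. Then $m_0=0$, and (8) gives $(y+2P_1)/r=O(s^{-2})$. If $P_1\ne0$, then $j=0$ and $J\sim y/(4r)$. The leading terms of (14) then give $\rho=\frac23$, a contradiction.

So $P_1=0$ and $j<0$. Now (9) and (8) force $\rho=-2$, $j=-4$, and
$$m_2r=16s^{-2}e^{\mathsf a},\qquad y/r=32s^{-2}e^{\mathsf b-\mathsf a},\qquad\mathsf a,\mathsf b\to0.$$
Put $\tau=\log s$ and $\hat J=s^2J=-\frac12\mathsf b_{\tau\tau}+8e^{\mathsf b-\mathsf a}(1+t)$. The system becomes
$$\mathsf a_{\tau\tau}=-16e^{\mathsf a}+16e^{\mathsf b-\mathsf a}(1-t),\qquad \mathsf a_{\tau\tau}+(\mathsf b_\tau-4)(\mathsf a_\tau-2)=8e^{\mathsf a},$$
$$\hat J_\tau+(\mathsf b_\tau-4)\hat J=16e^{\mathsf a}+(\mathsf a_\tau-2)\big(2\mathsf a_{\tau\tau}+8e^{\mathsf a}+16e^{\mathsf b-\mathsf a}(1-t)\big).$$
Let $(a_1,b_1,t_1)s^{-l}\neq0$ be the leading term of $(\mathsf a,\mathsf b,t)$, with $l>0$ rational. The first two equations give
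$$(l^2+32)a_1=16(b_1-t_1),\qquad(l^2+4l-8)a_1+2lb_1=0.$$
If $t_1=0$, then $l^3+8l^2+64l-64=0$, which has no positive rational root. So $t_1\ne0$ and $l=4$, whence $b_1=-3a_1$ and $t_1=-6a_1$. The third equation then reads $544a_1=-224a_1$, a contradiction.

### 5.4 The case $\kappa=0$

**Poles of $y$.** Suppose first that $ds$ also has a pole at such a point. Then $\dot\theta,\ell,\dot\ell,C$ are bounded and $\dot\theta=O(\ell)$. By (9) and (8), $M_-$ and $y\,\mathrm{sh}$ are bounded. The left side of (14) is then asymptotic to $\pm\ell y$, while the right side is $O(\ell)$. This is impossible.

So $s$ has a finite value $s_0$. With $\epsilon=s-s_0$, write $y\sim y_0\epsilon^j$, where $j<0$. If $r$ has order $\rho\ne0$ in $\epsilon$, then (9) gives $M_-\sim\rho(1-j)\epsilon^{-2}$, so $|\rho|=2$. Then $y\,\mathrm{sh}$ has order $j-2$, contradicting (8).

Hence $\theta-\theta_0\sim c\epsilon^l$ with $l>0$. Both $C$ and $y\,\mathrm{sh}$ are $o(\epsilon^{-2})$, so the right side of (14) is $o(\epsilon^{-3})$. Since $j<0$, this forces $J=o(\epsilon^{-2})$, that is, $y\,\mathrm{ch}\sim-j\epsilon^{-2}$. Therefore $r\to r_0=\pm1$ and $y\sim2r_0\epsilon^{-2}$.

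Now (8) gives $(l^2-l+2)c\,\epsilon^{l-2}\sim2M_-$, where $M_-=r_0\mu+O(\epsilon^l)$. So $l=2$ and $2c=r_0\mu$. The nonconstant function $y$ has a pole, so we conclude:
$$\mu\ne0,\qquad\text{and}\qquad (t-1)y\to2\mu\ \text{ at every pole of } y. \tag{18}$$

**Zeros of $r$.** Write $y\sim y_0r^\lambda$ and $B\sim B_0r^{-\beta}$. By (18), $\lambda\ge0$. Using $C=B'/2$ and $\dot\ell=L'B+LC$, equations (9), (8) and (14) give
$$-M_-=(\lambda-\tfrac\beta2+o(1))B,\qquad (y+2P_1)/r=(4\lambda-3\beta+o(1))B, \tag{19}$$
$$\big(\lambda\beta(\lambda-\beta)-4\lambda+6\beta+o(1)\big)B=(3-2\lambda+o(1))\,y/r. \tag{20}$$

Suppose $m_0=0$. Then $m_2\ne0$, so $\beta=-1$ or $\beta=2\lambda$. There are three cases.

* If $\lambda=0$, then $B$ is bounded, contradicting (20).
* If $\lambda>0$ and $P_1\neq0$, then (19) gives $(\lambda,\beta)=(\frac12,1)$, contradicting (20).
* If $\lambda>0$ and $P_1=0$, then $y/r\sim(4\lambda-3\beta)B$, so $(\lambda,\beta)$ is $(2,-1)$ or $(\frac13,\frac23)$. Then (20) reads $-20=-11$ or $\frac{70}{27}=-\frac{14}9$.

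So $m_0\ne0$ and $\beta\ge1$. If $\beta>1$, then (19) gives both $2\lambda=\beta$ and $4\lambda=3\beta$, which is absurd. So $\beta=1$. Writing $y_*$ for the value of $y$ at the point, we get
$$m_0=(1-2\lambda)B_0,\qquad y_*+2P_1=(4\lambda-3)B_0,\qquad(\lambda-2)(\lambda-3)B_0=(3-2\lambda)y_*.$$
Hence
$$(\lambda,\;P_1/m_0)\in\big\{(0,-\tfrac52),\ (2,-\tfrac56),\ (3,-\tfrac9{10})\big\}.$$
In particular, $\lambda$ is the same at all zeros of $r$.

**Counting.** By symmetry, $y$ is asymptotic to a multiple of $r^{-\lambda'}$ at every pole of $r$, with $(\lambda',P_1/m_2)$ in the same list. Since $m_0\ne m_2$, we have $\lambda\neq\lambda'$. So $y$ has at least $(\lambda+\lambda')\deg r\ge2\deg r$ zeros on $\mathcal C$. By (18), it has at most $2\deg r$ poles. Equality must hold throughout.

Up to symmetry, therefore, $(\lambda,\lambda')=(2,0)$ and
$$y=\frac{2\mu t}{t-1},\qquad m_0=3\mu,\qquad m_2=\mu,\qquad P_1=-\tfrac52\mu .$$
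Equations (8) and (9) give $B=2\mu\,\mathrm{sh}$. So $yB=2\mu^2r>0$ on $\Sigma$, and hence $y>0$. The symmetric solution is $y=2\mu/(t-1)$. This is alternative 2, and Proposition 7 is proved. ∎

## 6. Proof of Theorem 1 when $f$ is flat

Take $\xi=F$ parallel. By Lemma 3 we may assume $w\notin f\otimes\mathbb C$. Since $w$ is imaginary and orthogonal to $F$, we have $Y<0$.

**Constant $t$.** Here $\sigma$ is parallel, and $R$ is a nonzero multiple of $\delta\wedge\bar\delta$. If $(\delta,\sigma)=0$, Lemma 4 applies with $W_1=\langle F,\sigma\rangle$.

Otherwise $R\sigma=0$ shows that $\delta/(\delta,\sigma)$ is real, hence parallel. It is spacelike because $Y<0$. We have $(1+t)\alpha=\sigma+t\delta$ and $(1+t)\gamma=\sigma-\delta$. So the equation $|\alpha|^2=t|\gamma|^2$ shows that $|(\delta,\sigma)|^2$ is harmonic. The holomorphic function $(\delta,\sigma)$ is therefore constant. Thus $\alpha,\gamma,\mathcal H$ are parallel, and (a) holds.

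**Nonconstant $t$, all $\Delta_i=0$.** Since $Y<0$, alternative 1 of Proposition 7 holds. Put
$$\Lambda=\nabla_uw-\frac{2\theta_u}{1-t}(\delta+tw).$$
Differentiating $\mathcal H=\bar{\mathcal H}=\bar\alpha+\frac t{1-t}(\bar\alpha-\gamma)$ gives $\nabla_u\mathcal H=-\frac t{1-t}\Lambda$. The conjugate of $\delta+tw$ is $\delta+w$. The products listed in §5.1 give
$$(\nabla_uw,\delta+w)=\theta_u(t-1)Y,\qquad(\delta+tw,\delta+w)=-\tfrac12(1-t)^2Y.$$
Hence $|\Lambda|^2=(-2+4-2)Y\theta_u\theta_v=0$. Since $\Lambda\perp F$, it is a multiple of $F$. But $(\Lambda,\gamma)=0$, because $tY=2m_2$. So $\Lambda=0$, and (a) holds.

**Nonconstant $t$, some $\Delta_i\ne0$.** By Lemma 6, the imaginary vector $R\sigma$ is null and orthogonal to $\gamma$. It is also orthogonal to $F$. So $R\sigma=0$.

If $R\neq0$, then (3) gives $m_0-m_2t=0$, so $m_0=m_2=0$. Then $(\sigma,\sigma)=P_0(1+t)^2$, which forces all $\Delta_i=0$. Hence $R=0$.

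Trivialise $W$ and choose $u$ with $t=uv$. The real vector $\sigma=\alpha+uv\gamma$ is affine in $v$, hence also in $u$. So
$$\alpha=\sigma_0+u\sigma_1,\qquad\gamma=\sigma_2+\bar\sigma_1/u,$$
with the $\sigma_i$ constant and $\sigma_0,\sigma_2$ real.

The equation $\delta\wedge w=0$ gives $(\sigma_0-\sigma_2)\wedge\sigma_1=0$. The equation $|\alpha|^2=t|\gamma|^2$ gives $(\sigma_0-\sigma_2,\sigma_1)=0$. If $\sigma_0\neq\sigma_2$, these imply $Y=0$. So $\sigma_0=\sigma_2=\mathcal H$, and (a) holds. ∎

## 7. Proof of Theorem 1 when $f$ is not flat

Now (H1) holds. So $W=W_1\oplus W_2$ is a parallel splitting, where $W_1=f\oplus\hat f$. By Lemma 3 we again assume $w\notin f\otimes\mathbb C$.

Scale the lifts so that $|pq|=1$ and $(F,\hat F)=1$, and put $x=1/(pq)$. Then $RF=-(\log x)_{uv}F\ne0$, and
$$\alpha=\hat F+x^{1/2}A+xgF,\qquad\gamma=\hat F+x^{1/2}\Gamma+xhF .$$
Here $A,\Gamma$ are holomorphic sections of $W_2\otimes\mathbb C$, and $g=(a,\hat F)(b,F)$ and $h=(b,\hat F)(a,F)$ are holomorphic functions. The $W_2$-components of $RF$ and $R\hat F$ vanish, so
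$$x(A+t\Gamma)=\bar A+t\bar\Gamma,\qquad \bar gA+t\bar h\Gamma=x(g\bar A+th\bar\Gamma). \tag{21}$$
Neither $A$ nor $\Gamma$ vanishes, since otherwise $w\in f\otimes\mathbb C$.

**The case $g=h$.** By (21), $(x^2g-\bar g)(A+t\Gamma)=0$. By (2), $RF\ne0$ means that $xg$ is not real. So $A=-t\Gamma$. Then $t$ is holomorphic, hence constant, and Lemma 4 gives (c).

It remains to exclude $g\ne h$. In that case (21) can be solved for $\bar A$ and $\bar\Gamma$. So $\langle A,\Gamma\rangle$ is real and holomorphic, hence parallel. It has rank 1 or 2.

### Rank 1

Let $\mathbf n$ be a parallel unit section of $\langle A,\Gamma\rangle$. Apply §§4–5 with $\xi=\mathbf n$. In this subsection, $\alpha,\gamma,\delta,\sigma,t,w$ refer to that choice.

The curvature $R$ is a nonzero multiple of $\hat F\wedge F$. So by (3), $\delta$ and $w$ span $W_1\otimes\mathbb C$. Let a subscript 1 denote the $W_1$-component. Since $g\ne h$, we have $\sigma_1\neq0$. So $R\sigma$ is a nonzero vector of $W_1\otimes\mathbb C$.

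In particular $\sigma$ is not parallel, so $t$ is nonconstant. Lemma 6 then forces all $\Delta_i=0$. Since $(w,\delta)=-\frac12(1+t)Y$ and $W_1$ is nondegenerate, $Y\ne0$.

Now $\sigma_1$ and $iw$ are orthogonal real vectors in a Lorentz plane, so $Y(\sigma_1,\sigma_1)>0$. Also $\gamma_1\equiv w/2$ modulo $\sigma_1$. So the constant Gram determinant of $\alpha_1,\gamma_1$ equals $\frac14Y(\sigma_1,\sigma_1)$, which is positive.

Hence $1/Y$ is a constant multiple of $(\sigma_1,\sigma_1)$, a quadratic in $t$ with no real root. This contradicts Proposition 7.

### Rank 2

Choose holomorphic null sections $n_\pm$ of $\langle A,\Gamma\rangle$ with $(n_+,n_-)=1$, and put $k=|n_+|^2$. Write $A=A_+n_++A_-n_-$, and similarly for $\Gamma$. Then $\bar n_+=kn_-$, and
$$R=-(\log x)_{uv}\,\hat F\wedge F-(\log k)_{uv}\,n_-\wedge n_+ .$$
By (2), $R\wedge\alpha\wedge\gamma=0$. This says
$$\frac{A_-\Gamma_+-A_+\Gamma_-}{h-g}=-\frac{(\log k)_{uv}}{(\log x)_{uv}}.$$
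The left side is holomorphic and nonzero, and the right side is imaginary. So both equal $ic$ for a real constant $c\neq0$. Hence
$$\Psi=\log k+ic\log x$$
is a real harmonic function, and
$$(A,A)(\Gamma,\Gamma)-(A,\Gamma)^2=c^2(h-g)^2. \tag{22}$$

The first equation of (21) gives
$$X:=xk=\frac{\bar A_-+t\bar\Gamma_-}{A_++t\Gamma_+},\qquad x^2=X/\bar X,\qquad k^2=X\bar X.$$
Pairing the two equations of (21) shows that
$$\bar g(A,A)+t(\bar g+\bar h)(A,\Gamma)+t^2\bar h(\Gamma,\Gamma)\quad\text{is real}. \tag{23}$$
Finally, (2) gives the following fact.

$(*)$ Each of $(\log r)_{uv}$, $(\log x)_{uv}$, $(\log k)_{uv}$ is a linear combination of the monomials $r^{\pm1}x^{\pm1}$ and $r^{\pm1}k^{\pm1}$ over $K_1\otimes K_2$.

**Suppose some coefficient in (23) is not real.** Then $r,x,k$ are algebraic over $K$, and $|\nu(t)|\le1$ at every place by Lemma 5(2).

Since $\Psi_u\in K_1$ has no pole, $\nu(k)+ic\,\nu(x)=0$. So $x$ and $k$ are units. By $(*)$, $\nu((\log r)_{uv})\ge-\frac12$, so $r$ is a unit too.

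If $\rho$ were the least non-integral exponent occurring in $r,x,k$, one of the three second derivatives would contain the exponent $\rho-2$. This contradicts $(*)$. So Lemma 5(3) applies and gives $(\log x)_{uv}=0$, a contradiction.

**Suppose all coefficients in (23) are real.** Then each of
$$(A,A)/g,\qquad(A,\Gamma)/(g+h),\qquad(\Gamma,\Gamma)/h$$
is a real constant whenever its denominator is nonzero. Call these constants $c_0,c_1,c_2$.

If $g,h$ were linearly independent over $\mathbb C$, (22) would give $c_1^2+c^2=0$. So $g$ and $h$ are constant multiples of $h-g$. At most one of the three denominators vanishes. Hence (22) shows that all three inner products are also constant multiples of $h-g$.

These five functions are coefficients of quadratic differentials. Choose $u$ so that $h-g=1$, and choose $n_\pm$ to be constant combinations of $A,\Gamma$. Then $X$ and $\bar X$ are rational functions of $t$ with conjugate constant coefficients. The coefficients in $(*)$ are constant as well.

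The rational function $x^2=X/\bar X$ is nonconstant and has order zero at $0$ and $\infty$. So it has a zero or pole $t_0\in\mathbb C^*$. There the rational form $d\Psi$ has a non-real residue.

Regard $\theta=\log r$ as a function of $\Psi$. Then $\theta_{uv}=\theta_{\Psi\Psi}|\Psi_u|^2$, where $\theta_{\Psi\Psi}$ is a nonzero rational function of $t$. By $(*)$, $\theta_{uv}\in(k/r)\,\mathbb C(t)$. So $|\Psi_u|^4$ is a rational function of $t$. It has odd order at $0$, so it is nonconstant.

Its logarithm is harmonic and is a function of $\Psi$. It therefore equals $\lambda\Psi+\text{const}$ with $\lambda$ real and nonzero. Then $\lambda\,d\Psi$ has an integer residue at $t_0$, a contradiction.

This completes the proof of Theorem 1. ∎

## 8. The corollary and an example

*Proof of Corollary 2.* In case (c), the Hopf differential $pq\,du^2$ of $f$ has no zeros. So a closed $\Sigma$ is a torus.

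Now let $n=3$ and assume (c). If $\psi$ is constant, then $\delta=0$ and Lemma 3 applies. Otherwise $\psi_u$ is a nonzero holomorphic multiple of a parallel unit vector.

Suppose $f$ is not flat. In the notation of §7, choose $u$ with $g=h=1$, and write $x=e^{i\varphi}$. By (2), $\varphi_{uv}=-c\sin\varphi\neq0$ with $c=2(r+1/r)$. Also $|\psi_u|^2=|\phi_u|^2$ is a constant multiple of $\cos\varphi$, so $\log\cos\varphi$ is harmonic. These two facts give
$$|(\log\cos\varphi)_u|^2=c\sin^4\varphi/\cos\varphi .$$
So $\log|\sin\varphi|$ is harmonic too. It is not an affine function of $\log\cos\varphi$, so $\varphi$ is constant, a contradiction.

Hence we may take $F$ parallel and $\omega=0$. Then $\sigma$ is parallel and $p$ is holomorphic. Equality of the energy densities shows that the holomorphic section $\psi_u/p$ has constant length, so it is parallel. Thus $\delta$ and $\mathcal H$ are parallel, and (a) holds. ∎

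**Example.** For positive $\rho_j$ with $\sum\rho_j^2=1$, put
$$F=(\rho_1e^{i\xi_1},\ \rho_2e^{i\xi_2},\ \rho_3e^{i(\xi_1+\xi_2)},\ 1),\qquad U=dF(T\Sigma).$$
This is a full flat torus in $S^5$. The operator $\partial_1^2-\partial_1\partial_2+\partial_2^2$ acts as $-1$ on the parallel frame $\partial_1F,\partial_2F$ of $U$. So $W$ is harmonic for the hexagonal conformal structure.

Let $\rho_3\to0$, with the limits of $\rho_1,\rho_2$ positive and distinct. The tori converge smoothly to a product of two unequal circles, which is not Willmore. So for small $\rho_3$ they are not Willmore, and they lie in no 3-sphere. They belong to case (c) only.
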